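\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\bev}{\overline{\mathrm{ev}}}
\newcommand{\bcoev}{\overline{\mathrm{coev}}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\act}{\triangleleft}
\newcommand{\hotimes}{\mathbin{\widehat\otimes}}
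\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof that finitely semisimple\\ spherical categories are self-dual}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pfeiffer's theorem that a finitely semisimple spherical
category is equivalent to its dual over the long forgetful functor, and that the
coend of this functor is self-dual as a pivotal Weak Hopf Algebra. The functor to
the dual is given by one formula. It is an equivalence because a zigzag identity
makes one idempotent of the coend full. The self-duality of the coend follows by
bracketing a composite of four morphisms in two ways. We also correct the order
of the tensor factors in the original statement, and we show by an example that
the correction is necessary.
\end{abstract}

\noindent{\small Mathematics Subject Classification (2020): 18M20, 16T05}

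\section{Introduction}

\subsection{Spherical categories and their duals}

Throughout, $k$ is an arbitrary field, and $\cC$ is an essentially small finitely
semisimple $k$-linear additive spherical category with $\End(\one)=k$. Let $Q$ be
the direct sum of its simple objects, one from each isomorphism class. The
\emph{long forgetful functor} $\omega(X)=\Hom(Q,Q\otimes X)$ goes back to
Hayashi~\cite{Ha99}, who showed that its coend $H$ is what is now called a Weak
Hopf Algebra (WHA).

Pfeiffer~\cite{Pf09} extended Majid's dual of a monoidal category over a
functor~\cite{Ma91} to functors such as $\omega$, and found that $\cC$ is its own
dual. The objects of the dual can be viewed as right $H$-modules, and we write
$\hotimes$ for the truncated tensor product of such modules. We prove the
following.

\begin{theorem}\label{thm_main}
The functor $A\mapsto\Hom(Q,A\otimes Q)$ is an equivalence of $k$-linear additive
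spherical categories from $\cC$ to its dual over $\omega$, where the product of
two objects $M$ and $N$ of the dual is taken to be $N\hotimes M$.
\end{theorem}

\begin{theorem}\label{thm_wha}
The coend $H$ is self-dual as a pivotal WHA.
\end{theorem}

\begin{corollary}\label{cor_reconstruct}
The WHA $H$ is finite-dimensional, split cosemisimple, spherical and cospherical,
and $H_s\cap H_t=k1$. The categories $\cM^H$ of finite-dimensional right comodules
and ${}_H\cM$ of finite-dimensional left modules are both equivalent to $\cC$ as
$k$-linear additive spherical categories.
\end{corollary}

These statements correspond to Corollary~1.3, Theorem~1.2 and Theorem~1.1
of~\cite{Pf09}, respectively. The hypotheses are the same, but the last clause of
Theorem~\ref{thm_main} differs from the original.

\subsection{The order of the tensor factors}

In~\cite{Pf09}, the product in the dual is $M\hotimes N$. By
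Theorem~\ref{thm_main}, the dual is then equivalent to $\cC^\rev$, which is $\cC$
with its tensor product reversed. The statement as printed therefore holds
exactly when $\cC\simeq\cC^\rev$ as spherical categories. This is so for all
braided categories, in particular for the modular ones
(Section~\ref{sect_modular}). It is false in general, and
Section~\ref{sect_example} gives a counterexample with three simple objects.

The slip occurs in the proof of~\cite[Proposition~5.12]{Pf09}. The formula used
there to turn a right comodule into a right module over the dual algebra in fact
defines a left module. With left modules, that argument leads to
$\cC\simeq{}_H\cM$, which is part of Corollary~\ref{cor_reconstruct}.

\subsection{Double triangle algebras and module categories}

The proof in~\cite{Pf09} begins with the self-duality of $H$. Following Ocneanu's
idea of a double triangle algebra, it realizes $H$ as $\End(Q^*\otimes Q)$ with a
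convolution product. It builds a pairing from the Fourier transforms of B\"ohm
and Szlach\'anyi~\cite{BoSz04} and derives non-degeneracy from orthogonality
relations for $6j$-symbols. The self-duality of $\cC$ is then a composite of five
equivalences.

The closest other route passes through module categories.
Ostrik~\cite[Section~4]{Os03} identified the representations of a dual WHA with
the endofunctors of a module category. See also~\cite{KiKo12,CHO24}, and Bai and
Zhang~\cite{BaZh25} for a detailed proof over algebraically closed fields of
characteristic zero. For the regular module category, evaluation at the unit
object identifies these endofunctors with objects of $\cC$, and the reversal of
the tensor product is well known in that setting~\cite[Section~7.12]{EGNO}. This
gives the monoidal part of Theorem~\ref{thm_main}. For the rest, one has to carry
the pivotal structure through both steps, for instance with Schaumann's module
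traces~\cite{Sc13}, and to construct an isomorphism $H\to H^*$.

We take from this theory the modules $\Hom(Q,A\otimes Q)$ and the idea of
evaluating at the unit object. Our pairing is a form of Ocneanu's tetrahedral
one. What we add is a shorter argument. Evaluation at the unit becomes
multiplication by an idempotent $e\in H$, and a zigzag identity says that
$HeH=H$. The Morita theory of rings then gives the equivalence at once. No module
functor has to be built from a module, and no constraint of such a functor has to
be inverted. The monoidal and the pivotal structure take one computation each.
The pairing is non-degenerate simply because the regular module is faithful.

\subsection{Overview}

Section~\ref{sect_prelim} recalls the definitions, which are all that we use
from~\cite{Pf09}. Theorem~\ref{thm_main} is proved in Section~\ref{sect_cat}.
Theorem~\ref{thm_wha} and Corollary~\ref{cor_reconstruct} are deduced from it in
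Section~\ref{sect_wha}, and Section~\ref{sect_example} contains the
counterexample. For completeness, the appendix verifies Hayashi's result that $H$
is a WHA.

\section{Preliminaries}\label{sect_prelim}

\subsection{Finitely semisimple spherical categories}

We may assume that $\cC$ is strict monoidal. We write $XY$ for $X\otimes Y$, and
$fX$ and $Xf$ for $f\otimes\id_X$ and $\id_X\otimes f$. Composition is always
written $\circ$, and it binds less tightly than juxtaposition. The canonical
isomorphisms $(XY)^*\cong Y^*X^*$ and $\one^*\cong\one$ are suppressed.

Spherical is meant in the sense of~\cite{BaWe99}. Each object has a left dual,
with $\ev_X\colon X^*X\to\one$ and $\coev_X\colon\one\to XX^*$. A monoidal natural
isomorphism $\tau_X\colon X\to X^{**}$ makes $X^*$ a right dual as well, with
\[
\bev_X=\ev_{X^*}\circ\tau_XX^*\colon XX^*\to\one,\qquad\bcoev_X\colon\one\to X^*X,
\]
and the two resulting traces agree. The category $\cC^\rev$ is spherical with the
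roles of $\ev$ and $\bev$ exchanged.

Finitely semisimple means that every object is a finite direct sum of objects
from a finite family $(V_j)_{j\in I}$ with $\Hom(V_i,V_j)=\delta_{ij}k$ and
$V_0=\one$. Put
\[
Q=\bigoplus_{j\in I}V_j,\qquad R=\End(Q)=\bigoplus_{j\in I}kp_j,
\]
where $p_j$ projects onto $V_j$, and let $\chi\colon R\to k$ be the linear form
with $\chi(p_j)=1$ for all $j$. For an algebra $B$, we denote by $\cM_B$ the
category of finite-dimensional right $B$-modules. Semisimplicity says that
$\Hom(Q,-)\colon\cC\to\cM_R$ is an equivalence.

For every object $Y$, the form $\chi(\theta\circ v)$ is a perfect pairing between
$\theta\in\Hom(Y,Q)$ and $v\in\Hom(Q,Y)$, and dual bases $b^i$, $b_i$ of these
spaces satisfy
\begin{equation}\label{eq_complete}
\sum_i b_i\circ b^i=\id_Y.
\end{equation}
Indeed, the projections and inclusions of a decomposition of $Y$ into simple
objects give such a pair of bases, and the sum does not depend on the pair.

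The dimensions $d_j=\bev_{V_j}\circ\coev_{V_j}$ are non-zero, because $\one$
occurs in $V_jV_j^*$ exactly once and neither morphism vanishes. We put
$D=\sum_jd_j^{-1}p_j$, so that $\chi(r)=\tr(D\circ r)$ for $r\in R$.

\subsection{The long forgetful functor and its coend}

Let $\omega(X)=\Hom(Q,QX)$, and identify $\omega(X)^*$ with $\Hom(QX,Q)$ by the
pairing above. The separable Frobenius structure of $\omega$ consists of
$\omega_{X,Y}(v\otimes z)=vY\circ z$, of the transpose $\omega^{X,Y}$ of
$\theta\otimes\zeta\mapsto\zeta\circ\theta Y$, of $\omega_0(1)=\id_Q$ and of
$\omega^0=\chi$.

The coend $H$ of $\omega$ is spanned by symbols $[\theta|v]_X$, bilinear in
$\theta\in\omega(X)^*$ and $v\in\omega(X)$, subject to
\begin{equation}\label{eq_coend}
[\theta\circ Qf\,|\,v]_X=[\theta\,|\,Qf\circ v]_Y
\qquad\text{for }f\colon X\to Y,\ \theta\in\omega(Y)^*,\ v\in\omega(X).
\end{equation}
By semisimplicity,
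\begin{equation}\label{eq_sum}
H=\bigoplus_{j\in I}\omega(V_j)^*\otimes\omega(V_j).
\end{equation}
The summand with $j=0$ is $R\otimes R$, and we write its elements as $[r|s]$
without a subscript. The operations of $H$ are
\begin{align}
[\theta|v]_X\,[\zeta|z]_Y&=[\zeta\circ\theta Y\,|\,vY\circ z]_{XY},
 &1&=[\id|\id],\label{eq_mult}\\
\Delta[\theta|v]_X&=\sum_i[\theta|b_i]_X\otimes[b^i|v]_X,
 &\eps[\theta|v]_X&=\chi(\theta\circ v),\label{eq_comult}
\end{align}
with dual bases $b_i$, $b^i$ of $\omega(X)$ and $\omega(X)^*$. They make $H$ a WHA
(Appendix~\ref{app_wha}). We write $\Delta h=h'\otimes h''$ and denote the
antipode by $S$. The source and target base algebras are $H_s=[\id|R]$ and
$H_t=[R|\id]$. The pivotal element and the copivotal form of~\cite{Pf09} are
\begin{equation}\label{eq_mw}
m=[D|D^{-1}],\qquad w[\theta|v]_X=\chi(D^{-1}\circ\theta\circ DX\circ v).
\end{equation}
That they deserve these names will come out of the proof.

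\subsection{The dual category}

\begin{definition}[{\cite[Definition~5.1]{Pf09}}]
An object of the \emph{dual of $\cC$ over $\omega$} is a finite-dimensional vector
space $M$ with linear maps $c_X\colon M\otimes\omega(X)\to\omega(X)\otimes M$,
natural in $X$, such that
\begin{align}
(\omega^0\otimes\id)\circ c_\one\circ(\id\otimes\omega_0)&=\id_M,\label{eq_ax1}\\
(\omega^{X,Y}\otimes\id)\circ c_{XY}\circ(\id\otimes\omega_{X,Y})
 &=(\id\otimes c_Y)\circ(c_X\otimes\id).\label{eq_ax2}
\end{align}
The morphisms are the linear maps that commute with all $c_X$.
\end{definition}

\begin{lemma}\label{lem_dual}
The formula $x\act[\theta|v]_X=(\theta\otimes\id)\,c_X(x\otimes v)$ identifies the
dual of $\cC$ over $\omega$ with $\cM_H$.
\end{lemma}

\begin{proof}
Naturality of $c$ says that the formula respects~\eqref{eq_coend}. So natural
families $c$ correspond bijectively to linear maps $M\otimes H\to M$, and the two
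notions of morphism agree. Equation~\eqref{eq_ax1} says $x\act1=x$. Evaluated on
$x\otimes v\otimes z$ and paired with $\theta\otimes\zeta$,
equation~\eqref{eq_ax2} says
$x\act([\theta|v]_X[\zeta|z]_Y)=(x\act[\theta|v]_X)\act[\zeta|z]_Y$.
\end{proof}

As in~\cite[Section~5.2]{Pf09}, the dual receives its monoidal and pivotal
structure from $\cM_H$. We spell this structure out. A right $H$-module is an
$R$-bimodule by $r\cdot x\cdot s=x\act[r|s]$. Since
$\Delta1=\sum_j[\id|p_j]\otimes[p_j|\id]$, the truncated tensor product is
\[
M\hotimes N=(M\otimes N)\act\Delta1=\bigoplus_j(M\cdot p_j)\otimes(p_j\cdot N)=M\otimes_RN,
\]
and $H$ acts on it through $\Delta$. The unit object is $H_s\cong R$, with
$r\act[\theta|v]_X=\theta\circ rX\circ v$. The associativity and unit constraints
are those of $R$-bimodules.

If $M^*$ is a left dual of $M$ in $\cM_H$, then $\chi\circ\ev_M$ identifies $M^*$
with the dual vector space of $M$. This identifies $M^{**}$ with $M$ as a vector
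space, and the pivotal structure is to be $\tau_M(x)=x\act m$. In terms of the
right evaluation $\bev_M=\ev_{M^*}\circ(\tau_M\otimes\id)$, this requirement reads
\begin{equation}\label{eq_pivotal}
\chi\bigl(\bev_M(x\otimes y)\bigr)=\chi\bigl(\ev_M(y\otimes(x\act m))\bigr)
\qquad\text{for }x\in M,\ y\in M^*.
\end{equation}

\section{Self-duality of spherical categories}\label{sect_cat}

\subsection{Equivalence of categories}

For an object $A$ of $\cC$, put $L(A)=\Hom(Q,AQ)$ and
\begin{equation}\label{eq_action}
x\act[\theta|v]_X=A\theta\circ xX\circ v
\qquad(Q\to QX\to AQX\to AQ).
\end{equation}
This respects~\eqref{eq_coend} by the interchange law, and it is a right action
by~\eqref{eq_mult}. With $L(f)(x)=fQ\circ x$, we obtain a $k$-linear functor
$L\colon\cC\to\cM_H$.

We use the following standard case of Morita's theorem~\cite[\S18]{La99}. If $e$
is an idempotent of a finite-dimensional algebra $H$ and $HeH=H$, then
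$M\mapsto M\act e$ is an equivalence $\cM_H\to\cM_{eHe}$.

\begin{proposition}\label{prop_equiv}
The functor $L$ is an equivalence.
\end{proposition}

\begin{proof}
Write $p_0=\iota\circ\pi$ with $\iota\colon\one\to Q$ and $\pi\colon Q\to\one$, and
consider the idempotent $e=[p_0|\id]$. With
$f=\pi\circ\theta\circ\iota X\colon X\to\one$, we have
\[
e\,[\theta|v]_X\,e=[p_0\circ\theta\circ p_0X\,|\,v]_X=[p_0\circ Qf\,|\,v]_X=[p_0\,|\,Qf\circ v].
\]
Hence $eHe=[p_0|R]\cong R$.

Let $b_i$, $b^i$ be dual bases of $\omega(Q^*)$ and its dual, and put
$z_i=b^iQ\circ Q\bcoev_Q\in\omega(Q)$. By~\eqref{eq_mult} and~\eqref{eq_complete},
then~\eqref{eq_coend}, and then the zigzag identity,
\[
\sum_i[\iota\circ\bev_Q|b_i]_{Q^*}\;e\;[\pi Q|z_i]_Q
=[\bev_QQ\,|\,Q\bcoev_Q]_{Q^*Q}
=[\bev_QQ\circ Q\bcoev_Q\,|\,\id]=1.
\]
Hence $HeH=H$, and $M\mapsto M\act e$ is an equivalence $\cM_H\to\cM_R$.

Finally, $x\act[p_0|r]=Ap_0\circ x\circ r$, so the $R$-module $L(A)\act e$ is
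naturally $\Hom(Q,A)$. The composite of $L$ with an equivalence is thus the
equivalence $\Hom(Q,-)$.
\end{proof}

\subsection{Monoidal structure}

\begin{proposition}\label{prop_monoidal}
The maps
\[
J\colon L(A)\otimes_RL(B)\to L(BA),\qquad x\otimes y\mapsto Bx\circ y,
\]
make $L\colon\cC^\rev\to\cM_H$ a strong monoidal functor.
\end{proposition}

\begin{proof}
The module $L(\one)=R$ is the unit object, and the bimodule structure of $L(A)$ is
$r\cdot x\cdot s=Ar\circ x\circ s$. So $J$ is well defined, natural and unital. It
is associative, since for $z\in L(C)$ both bracketings send $x\otimes y\otimes z$
to $CBx\circ Cy\circ z$. If $a_i$, $a^i$ are dual bases of $\Hom(Q,AQ)$ and
$\Hom(AQ,Q)$, then $z\mapsto\sum_ia_i\otimes(Ba^i\circ z)$ is inverse to $J$,
by~\eqref{eq_complete} and because $a^i\circ x\in R$. Finally, $J$ is $H$-linear:
by~\eqref{eq_complete},
\[
J\bigl((x\otimes y)\act[\theta|v]_X\bigr)
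=\sum_iBA\theta\circ BxX\circ Bb_i\circ Bb^i\circ yX\circ v
=J(x\otimes y)\act[\theta|v]_X.\qedhere
\]
\end{proof}

\subsection{Pivotal structure}

\begin{proposition}\label{prop_pivotal}
The pivotal structure that $L$ transports from $\cC^\rev$ to $\cM_H$ is
$\tau_M(x)=x\act m$.
\end{proposition}

\begin{proof}
It suffices to check~\eqref{eq_pivotal} for $M=L(A)$ and $M^*=L(A^*)$. The
transported evaluations are $\ev_M=L(\bev_A)\circ J$ and $\bev_M=L(\ev_A)\circ J$.
For $y\in M^*$, put $\tilde y=\bev_AQ\circ Ay\colon AQ\to Q$, so that
$y=A^*\tilde y\circ\bcoev_AQ$. Then
\[
\ev_M(y\otimes x)=\tilde y\circ x,\qquad
\bev_M(x\otimes y)=\ev_AQ\circ A^*(x\circ\tilde y)\circ\bcoev_AQ.
\]
The second morphism is the partial trace of $x\circ\tilde y$ over $A$. Since
$\chi=\tr(D\circ-)$ and the trace is cyclic,
\[
\chi\bigl(\bev_M(x\otimes y)\bigr)=\tr(AD\circ x\circ\tilde y)
=\chi(\tilde y\circ AD\circ x\circ D^{-1})=\chi\bigl(\tilde y\circ(x\act m)\bigr).\qedhere
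\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By the three propositions, the action of $m$ is a pivotal structure on $\cM_H$,
and $L\colon\cC^\rev\to\cM_H$ is a $k$-linear pivotal equivalence. Pivotal
equivalences preserve both traces, so $\cM_H$ is spherical. Now apply
Lemma~\ref{lem_dual} and reverse both tensor products.
\end{proof}

\subsection{The modular case}\label{sect_modular}

If $\cC$ is braided, the braiding makes the identity functor a monoidal
equivalence $\cC^\rev\to\cC$. The pivotal structure transported along it differs
from $\tau$ on each $V_j$ by a scalar, which is the ratio of the two dimensions of
$V_j$. As $V_j$ has dimension $d_j\neq0$ in both $\cC$ and $\cC^\rev$, all these
scalars are $1$. So $\cC\simeq\cC^\rev$ as spherical categories, and $\cC$ is
equivalent to its dual for either order of the tensor factors.

\section{Self-duality of the coend}\label{sect_wha}

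\subsection{A non-degenerate pairing}

Duality permutes the isomorphism classes of simple objects, so we can fix an
isomorphism $\kappa\colon Q\to Q^*$. For $f\colon QX\to QY$, put
\[
f^\dagger=X^*\kappa^{-1}\circ f^*\circ Y^*\kappa\colon Y^*Q\to X^*Q.
\]
This operation is linear and bijective, reverses composition, and satisfies
$(fZ)^\dagger=Z^*f^\dagger$ and $(Qt)^\dagger=t^*Q$ for morphisms $t$ of $\cC$. On
$R$ it permutes the $p_j$, so $\chi(r^\dagger)=\chi(r)$. Also $D^\dagger=D$, because
dual objects of a spherical category have equal dimensions.

For $g=[\varphi|u]_A$ and $h=[\theta|v]_X$, define
\begin{equation}\label{eq_pairing}
\langle g,h\rangle=\chi\bigl(u^\dagger\circ A^*\theta\circ\varphi^\dagger X\circ v\bigr)
=\chi\bigl(u^\dagger\circ(\varphi^\dagger\act h)\bigr).
\end{equation}
The second expression is a matrix coefficient of the module $L(A^*)$. It
respects~\eqref{eq_coend} in $h$, and also in $g$ because the maps $L(t^*)$ are
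$H$-linear.

\begin{proposition}\label{prop_pairing}
The pairing~\eqref{eq_pairing} is non-degenerate, and
\begin{align*}
\langle g,h_1h_2\rangle&=\langle g',h_1\rangle\langle g'',h_2\rangle,&
\langle g,1\rangle&=\eps(g),&\langle g,m\rangle&=w(g),\\
\langle g_1g_2,h\rangle&=\langle g_1,h'\rangle\langle g_2,h''\rangle,&
\langle 1,h\rangle&=\eps(h),&\langle m,h\rangle&=w(h).
\end{align*}
\end{proposition}

\begin{proof}
Suppose that $\langle g,h\rangle=0$ for all $g$. Then $h$ annihilates every
$L(A^*)$. By Proposition~\ref{prop_equiv}, one of these modules is isomorphic to
the regular module, so $h=0$. As $H$ is finite-dimensional, the pairing is
non-degenerate.

If $a_i$, $a^i$ are dual bases of $\omega(A)$ and $\omega(A)^*$, then
$(a^i)^\dagger$, $a_i^\dagger$ are dual bases of $L(A^*)$ and its dual. Expanding
in them gives
$\varphi^\dagger\act h_1=\sum_i\langle[\varphi|a_i]_A,h_1\rangle\,(a^i)^\dagger$.
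Acting with $h_2$ and applying $\chi(u^\dagger\circ-)$ yields the formula for
$\langle g,h_1h_2\rangle$.

Now bracket~\eqref{eq_pairing} the other way:
\[
\langle g,h\rangle=\chi\bigl((\theta\bullet g)\circ v\bigr),\qquad
\theta\bullet g=u^\dagger\circ A^*\theta\circ\varphi^\dagger X\in\omega(X)^*.
\]
For $g_1=[\varphi_1|u_1]_A$ and $g_2=[\varphi_2|u_2]_B$, we have
$g_1g_2=[\varphi_2\circ\varphi_1B\,|\,u_1B\circ u_2]_{AB}$, and so
\[
\theta\bullet(g_1g_2)
=u_2^\dagger\circ B^*u_1^\dagger\circ B^*A^*\theta\circ B^*\varphi_1^\dagger X\circ\varphi_2^\dagger X
=(\theta\bullet g_1)\bullet g_2.
\]
Expanding $\theta\bullet g_1=\sum_i\langle g_1,[\theta|b_i]_X\rangle\,b^i$ yields the
formula for $\langle g_1g_2,h\rangle$.

Finally, if $r,s\in R$ are fixed by $\dagger$, then
\[
\langle[r|s],h\rangle=\chi(s\circ\theta\circ rX\circ v),\qquad
\langle g,[r|s]\rangle=\chi\bigl((s\circ\varphi\circ rA\circ u)^\dagger\bigr)
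=\chi(s\circ\varphi\circ rA\circ u).
\]
The cases $[r|s]=1$ and $[r|s]=m$ are the remaining four formulas.
\end{proof}

\subsection{Pivotal structure and reconstruction}

We use the following textbook facts about a finite-dimensional
WHA~\cite{BNS99,NiVa02}. The dual vector space is a WHA with the transposed
operations. The antipode is unique, and it is an anti-automorphism of the algebra
and of the coalgebra. The left dual of a right module is its dual vector space,
with $\eps\circ\ev$ the usual evaluation and
$(y\act Sh)(x)=y(x\act h)$.\footnote{This is the familiar formula for left
modules, applied to $H^{\mathrm{op}}$, whose antipode is $S^{-1}$.
In~\cite[Proposition~5.5]{Pf09}, $S$ stands where right modules need $S^{-1}$.}

\begin{proof}[Proof of Theorem~\ref{thm_wha}]
The element $m$ is invertible, and it is group-like:
\[
\Delta m=\sum_j[D|p_j]\otimes[p_j|D^{-1}]=(m\otimes m)\Delta(1)=\Delta(1)(m\otimes m).
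\]
By Proposition~\ref{prop_pivotal}, $x\mapsto x\act m$ is an $H$-linear map
$M\to M^{**}$. On $M^{**}$, the element $S^2h$ acts as $h$ does on $M$. Taking
$M=H$ gives $S^2(h)\,m=mh$, so $m$ is a pivotal element.

By Proposition~\ref{prop_pairing}, $g\mapsto\langle g,-\rangle$ is an isomorphism
$H\to H^*$ of algebras and of coalgebras. It commutes with the antipodes, since
these are unique. It sends $m$ to $w$, so $w$ is a pivotal element of $H^*$, that
is, a copivotal form on $H$. The isomorphism respects the copivotal forms as
well, because $\langle g,m\rangle=w(g)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_reconstruct}]
By~\eqref{eq_sum} and~\eqref{eq_comult}, $H$ is a finite direct sum of matrix
coalgebras. The subspaces $[\id|R]$ and $[R|\id]$ of $R\otimes R$ meet in $k1$.

The rule $h\triangleright x=x\act Sh$ defines a monoidal equivalence
$(\cM_H)^\rev\to{}_H\cM$. Exchanging $\ev$ and $\bev$ in~\eqref{eq_pivotal} shows
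that the pivotal structure of $(\cM_H)^\rev$ is
$x\mapsto x\act m^{-1}=x\act Sm=m\triangleright x$. So Theorem~\ref{thm_main} gives
$\cC\simeq{}_H\cM$ as spherical categories. Right $H$-comodules are the same as
left $H^*$-modules, with the pivotal structure given by $w$, and
Theorem~\ref{thm_wha} identifies this pivotal category with ${}_H\cM$. In
particular, $\cM_H$ and $\cM^H$ are spherical, which is what it means for $H$ to
be spherical and cospherical.
\end{proof}

\begin{remark}
The pivotal structure of $\cC$ was needed only for the assertions about $m$, $w$
and traces. If $\cC$ merely has left and right duals, the same proofs give a
monoidal equivalence $\cC^\rev\simeq\cM_H$ and an isomorphism $H\cong H^*$ of WHAs.
\end{remark}

\section{Example}\label{sect_example}

We show that the order of the factors in Theorem~\ref{thm_main} cannot be changed.
Let $k=\mathbb C$ and $\xi=e^{2\pi i/3}$. Let $\cC$ be the category of
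finite-dimensional $\mathbb Z/3$-graded vector spaces with the associator given by
the standard $3$-cocycle
\[
\alpha(a,b,c)=\xi^{\,a\lfloor(b+c)/3\rfloor},\qquad a,b,c\in\{0,1,2\}.
\]
It is spherical, with $d_0=d_1=d_2=1$ (see~\cite[Propositions~8.23 and~8.24]{ENO05}).

For a simple object $V$, choose an isomorphism $f\colon V^{\otimes3}\to\one$ and
define a scalar $\lambda(V)$ by
\[
\id_V\otimes f=\lambda(V)\,(f\otimes\id_V)\colon V^{\otimes4}\to V,
\]
with associators understood. This scalar does not depend on $f$. It is preserved
by $k$-linear monoidal equivalences, and it is inverted when the tensor product is
reversed. Rebracketing $(V(VV))V$ to $V(V(VV))$ gives
$\lambda(V_a)=\alpha(a,2a,a)\,\alpha(a,a,a)$, with $2a$ reduced modulo $3$. Thus
\[
\lambda(V_1)=\xi\cdot1=\xi,\qquad\lambda(V_2)=\xi^2\cdot\xi^2=\xi.
\]
In $\cC^\rev$, both objects have the invariant $\xi^{-1}\neq\xi$. So there is no
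$k$-linear monoidal equivalence between $\cC$ and $\cC^\rev$. By
Theorem~\ref{thm_main}, there is none between $\cC$ and its dual with the product
$M\hotimes N$.

\appendix
\section{The Weak Hopf Algebra axioms}\label{app_wha}

We verify that~\eqref{eq_mult} and~\eqref{eq_comult} define a WHA. The result is
due to Hayashi~\cite{Ha99}. It is immediate that they define an algebra and a
coalgebra. Let $h=[\theta|v]_X$ and $g=[\zeta|z]_Y$, and let $b_i$, $b^i$ and
$a_\ell$, $a^\ell$ be dual bases for $\omega(X)$ and $\omega(Y)$, respectively.

\paragraph{Multiplicativity.}
For $y\in\omega(XY)$, equation~\eqref{eq_complete} gives
\[
\sum_{i,\ell}\chi(a^\ell\circ b^iY\circ y)\;b_iY\circ a_\ell=\sum_ib_iY\circ b^iY\circ y=y.
\]
So $\sum_{i,\ell}(b_iY\circ a_\ell)\otimes(a^\ell\circ b^iY)$ is the canonical element
of $\omega(XY)\otimes\omega(XY)^*$. This says that $\Delta(h)\Delta(g)=\Delta(hg)$.

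\paragraph{Unit and counit.}
The product of $\Delta1\otimes1$ and $1\otimes\Delta1$, in either order, is
\[
\sum_{i,j}[\id|p_i]\otimes[p_i|p_j]\otimes[p_j|\id]=(\Delta\otimes\id)\Delta1.
\]
Let $f=[\varphi|u]_A$ and $r=\varphi\circ u$, and define $s\in R$ by
$\chi(s\circ t)=\chi(\zeta\circ tY\circ z)$ for all $t\in R$. Then
$\eps(fhg)=\chi(s\circ\theta\circ rX\circ v)$. Since $R$ is commutative, this equals
both
\begin{align*}
\eps(fh')\,\eps(h''g)&=\sum_i\chi(\theta\circ rX\circ b_i)\,\chi(b^i\circ v\circ s)
\quad\text{and}\\
\eps(fh'')\,\eps(h'g)&=\sum_i\chi(b^i\circ rX\circ v)\,\chi(s\circ\theta\circ b_i).
\end{align*}
Hence $H$ is a weak bialgebra. Its counital maps are
\[
\eps_s(h)=[\id\,|\,\theta\circ v],\qquad
\eps_t(h)=\sum_j\chi(\theta\circ p_jX\circ v)\,[p_j|\id].
\]

\paragraph{Antipode.}
The map $\Psi(\theta)=\theta X^*\circ Q\coev_X$ is a natural isomorphism
$\omega(X)^*\to\omega(X^*)$, and $\theta=Q\ev_X\circ\Psi(\theta)X$. Let $\Phi$ be its
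inverse transpose, so that $\chi(\Phi(v)\circ\Psi(\theta))=\chi(\theta\circ v)$. Put
$S(h)=[\Phi(v)|\Psi(\theta)]_{X^*}$, which respects~\eqref{eq_coend} by naturality.
Applying~\eqref{eq_complete} to the dual bases $\Psi(b^i)$, $\Phi(b_i)$ gives
$\sum_ib^i\circ\Phi(b_i)X=Q\ev_X$. Moreover,
$\Psi(\theta)\circ p_j=\Psi(\theta\circ p_jX)$. Therefore
\begin{align*}
h'S(h'')&=[\Phi(v)\circ\theta X^*\,|\,Q\coev_X]_{XX^*}=[\Phi(v)\circ\Psi(\theta)\,|\,\id]=\eps_t(h),\\
S(h')h''&=[Q\ev_X\,|\,\Psi(\theta)X\circ v]_{X^*X}=[\id\,|\,\theta\circ v]=\eps_s(h),\\
\eps_s(h')S(h'')&=\sum_i[\Phi(v)\,|\,(\theta\circ b_i)X^*\circ\Psi(b^i)]_{X^*}=S(h).
\end{align*}
These are the three antipode axioms.

\end{document}
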